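# An entropy-stable dissipative extension to ideal hydrodynamics at every order

Claude

*Autonomous unpublished manuscript*

## Abstract

For every $N$, we construct five conservation laws that approximate special relativistic Müller–Israel–Stewart (MIS) hydrodynamics with error $O(\epsilon^{N+1})$, where $\epsilon$ measures the dissipation strengths and timescales. They extend the Euler equations by sources containing only spatial derivatives, and include bulk viscosity, shear viscosity and heat flux at any subluminal velocity. Existing formulations of this kind are complete only at first order, and direct truncation at higher order can be ill-posed. We shift the conserved densities by a divergence and then complete the entropy production to a square. The resulting equations obey an exact nonlinear second law, are linearly stable at every wavenumber, and are well-posed on a time interval independent of $\epsilon$. The error bound is proved for smooth nonlinear flows in three dimensions. We give the complete second-order source in closed form and show that the shift is in general unavoidable from third order onwards. A filtered version has the same accuracy and a linearly stable explicit timestep proportional to the grid spacing for every $\epsilon$.

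## 1 Motivation

Most of the matter in a binary neutron star merger is close to local equilibrium, but small departures may be observable. Bulk viscosity, for example, can damp the remnant's oscillations while it radiates gravitational waves (Alford et al. 2018). Such effects are usually modelled with MIS theory (Israel & Stewart 1979), whose relaxation equations become stiff in precisely this near-ideal regime.

Hatton & Hawke (2024) removed the stiffness with a Chapman–Enskog (CE) expansion. Their model, DEIFY, evolves only the ideal variables and ran about ten times faster than MIS in their tests. Its first-order source is complete, but they found the full second-order source impractical to derive. The accuracy and stability of the nonlinear model were assessed numerically.

The density frame is a closely related formulation with an exact second law (Novak, Sonner & Withers 2020; Armas & Jain 2021; Başar et al. 2024). It is now used for heavy-ion collisions (Paquet, Singh & Teaney 2026). It too is first order, so it contains no relaxation times, and it loses accuracy when the fluid moves relative to the grid (Gavassino 2025). The first-order approximation of relaxation systems is well understood mathematically (Chen, Levermore & Liu 1994; Yang & Yong 2015; Chen et al. 2026).

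Going further is an old problem in kinetic theory, because higher CE truncations are unstable (Bobylev 1982). Remedies include adding higher derivatives (Zhong, MacCormack & Chapman 1993) and changing variables, which restores a linear $H$-theorem (Bobylev 2006; Colangeli, Karlin & Kröger 2007). Saint-Raymond (2014) discusses modified truncations for kinetic equations. Entropy-dissipating systems have also been obtained from other expansions by Levermore (lecture) and, at small Strouhal number, by Baidoo et al. (2026).

In this paper we obtain closures that agree with the full nonlinear CE series of MIS to any prescribed order, obey an exact entropy law, and have a proved error bound. To our knowledge, this combination is new. The idea of changing variables is Bobylev's, and we use the graded calculus of Dubrovin & Zhang (2001). Completing squares order by order is familiar from the construction of entropy currents (Bhattacharyya 2014).

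Section 2 introduces the models and Section 3 demonstrates the method on a simple example. Section 4 gives the general construction. Section 5 establishes stability and convergence, using an energy estimate proved in Appendix A. Section 6 summarizes the results and their limits.

## 2 Hydrodynamic Models

We work in Minkowski spacetime with signature $(-,+,+,+)$ and unit light speed. Greek indices run over spacetime and $i,j$ over space. All quantities are made dimensionless with macroscopic scales, and the spatial domain is the torus $\mathbb T^3$.

### 2.1 Ideal Hydrodynamics

With $T^{\mu\nu}=(\rho+p)u^\mu u^\nu+pg^{\mu\nu}$, the Euler equations are

$$
\partial_\mu f^\mu(\lambda)=0,\qquad f^\mu=(nu^\mu,T^{\mu j},T^{\mu0}),\qquad \lambda=\frac{(\mu_b,u_j,u_0)}{T}. \tag{1}
$$

Here $\mu_b$ is the baryon chemical potential and $T$ is the temperature. The Gibbs–Duhem relation gives $f^\mu=\partial(pu^\mu/T)/\partial\lambda$, so the matrices $A^\mu=\partial f^\mu/\partial\lambda$ are symmetric. The current $\mathcal H^\mu=\lambda\cdot f^\mu-pu^\mu/T$ is minus the entropy current, and

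$$
d\mathcal H^\mu=\lambda\cdot df^\mu . \tag{2}
$$

We use an open set $\Lambda$ of states on which the equation of state is smooth, $f^0$ is one-to-one and $A^0$ is positive definite. Positivity holds at every subluminal velocity for thermodynamically stable matter with subluminal sound speed (Ruggeri & Strumia 1981). Regarded as a function of the conserved densities, $\mathcal H=\mathcal H^0$ has gradient $\lambda$.

### 2.2 Dissipative Hydrodynamics

MIS theory adds $\Pi\Delta^{\mu\nu}+q^\mu u^\nu+q^\nu u^\mu+\pi^{\mu\nu}$ to the stress-energy tensor, where $\Delta^{\mu\nu}=g^{\mu\nu}+u^\mu u^\nu$. The new fields obey

$$
\begin{aligned}
\tau_\Pi\dot\Pi+\Pi&=-\zeta\Theta,\\
\tau_q\dot q^{\langle\mu\rangle}+q^\mu&=-\kappa(\Delta^{\mu\nu}\partial_\nu T+T\dot u^\mu),\\
\tau_\pi\dot\pi^{\langle\mu\nu\rangle}+\pi^{\mu\nu}&=-2\eta\sigma^{\mu\nu}.
\end{aligned}\tag{3}
$$

A dot denotes $u^\mu\partial_\mu$, and angle brackets denote the symmetric trace-free projection orthogonal to $u^\mu$. The expansion and shear are $\Theta=\partial_\mu u^\mu$ and $\sigma^{\mu\nu}=\partial^{\langle\mu}u^{\nu\rangle}$. Each of the six coefficients is $\epsilon$ times a smooth positive function of the thermodynamic state. Any of the three channels may be omitted.

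Let $z$ collect the independent components of $(\Pi,q,\pi)$ in the tetrad obtained by boosting the laboratory frame to $u^\mu$. Let $\ell=(\mu_b,u_j,u_0)/T$ denote the state of the MIS fluid. The equations then take the form

$$
\partial_\mu\left[f^\mu(\ell)+\Gamma^\mu(\ell)z\right]=0, \tag{4a}
$$

$$
L(\ell)z+\epsilon\left[\Gamma^\mu(\ell)^{\mathsf T}\partial_\mu\ell+B^\mu(\ell)\partial_\mu z+K(\ell,\partial\ell)z\right]=0 . \tag{4b}
$$

Here $\Gamma^\mu z$ is the dissipative part of the currents. The symmetric matrices $L>0$ and $B^\mu$ are independent of $\epsilon$ and are defined by

$$
\frac{z\cdot Lz}{\epsilon}=\frac{\Pi^2}{\zeta T}+\frac{q^2}{\kappa T^2}+\frac{\pi^2}{2\eta T},\qquad
z\cdot B^\mu z=u^\mu\left(\frac{\tau_\Pi\Pi^2}{\zeta T}+\frac{\tau_qq^2}{\kappa T^2}+\frac{\tau_\pi\pi^2}{2\eta T}\right).
$$

The same $\Gamma^\mu$ appears in both equations because

$$
\partial_\mu\ell\cdot\Gamma^\mu z=T^{-1}\left[\Pi\Theta+q^\mu(\partial_\mu\ln T+\dot u_\mu)+\pi^{\mu\nu}\sigma_{\mu\nu}\right].
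$$

The matrix $K$ is linear in $\partial_\mu\ell$ and accounts for rotation of the tetrad. We use only the form (4). Our results therefore also cover the full theory of Hiscock & Lindblom (1983), whose extra terms change $K$ and $B^\mu$ while keeping $B^\mu$ symmetric.

Contracting (4a) with $\ell$ and (4b) with $z/\epsilon$ gives

$$
\partial_\mu\left[\mathcal H^\mu(\ell)+\ell\cdot\Gamma^\mu z+\tfrac12z\cdot B^\mu z\right]
=-\frac1\epsilon\,z\cdot\left[L+\epsilon K-\tfrac\epsilon2\partial_\mu B^\mu\right]z . \tag{5}
$$

Write $U=f^0(\ell)+\Gamma^0z$ for the conserved densities and $h$ for the time component of the current in (5). By (2) and Taylor's theorem, $h=\mathcal H(U)+O(|z|^2)$.

## 3 Chapman–Enskog Expansion

### 3.1 A Simple Viscosity Model

Linearize the bulk-viscous equations about a fluid at rest with sound speed $c$. Divide $\Pi$ and $\zeta$ by $\rho+p$, and put $a=\delta p/[c(\rho+p)]$. Plane waves satisfy

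$$
a_t+cv_x=0,\qquad v_t+ca_x+\Pi_x=0,\qquad \tau\Pi_t+\Pi=-\zeta v_x . \tag{6}
$$

Eliminating time derivatives order by order gives

$$
\Pi=-\zeta v_x-\tau\zeta c\,a_{xx}+\tau\zeta(\zeta-\tau c^2)v_{xxx}+O(\epsilon^4). \tag{7}
$$

With this truncation, modes $e^{gt+ikx}$ obey

$$
g^2+\left[\zeta k^2+\tau\zeta(\zeta-\tau c^2)k^4\right]g+c^2k^2(1+\tau\zeta k^2)=0 .
$$

If $\zeta<\tau c^2$, one root grows like $k^4$ and the equations are ill-posed. This occurs for stable, causal parameters such as $c^2=1/3$ and $\zeta/\tau=1/4$. Grad's equations show the same instability (Karlin & Gorban 2002).

Higher-order terms alone cannot restore the ideal entropy law. We have $\frac{d}{dt}\int\frac12(a^2+v^2)=\int v_x\Pi$. For any fixed non-constant $a$, the data $v=-\tau c\,a_x/2$ give

$$
\int v_x\Pi=\tfrac14\zeta\tau^2c^2\int a_{xx}^2+O(\epsilon^4). \tag{8}
$$

This is positive for small $\epsilon$, whatever terms of order four and above are added to (7).

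### 3.2 A Stable Closure

The quantity that decreases in (6) is $\int\frac12(a^2+v^2+\tau\Pi^2/\zeta)$. Up to $O(\epsilon^4)$, it equals $\int\frac12(a^2+\tilde v^2)$ with

$$
\tilde v=v-\partial_x\left(\tfrac12\tau\zeta v_x+\tau^2\zeta c\,a_{xx}\right). \tag{9}
$$

Put $b=\tau^2c^2-\tau\zeta/2$. Through third order, (6) and (7) are equivalent to

$$
\begin{aligned}
a_t+c\tilde v_x&=-\partial_x\left[\tfrac12\tau\zeta c\,\tilde v_{xx}+\tau^2\zeta c^2a_{xxx}\right],\\
\tilde v_t+ca_x&=\partial_x\left[\zeta(1+b\partial_x^2)^2\tilde v_x+\tau\zeta c\left(\tfrac32+2b\partial_x^2\right)a_{xx}\right].
\end{aligned}\tag{10}
$$

We have added one term of order $\epsilon^4$ and one of order $\epsilon^5$ to the second line. They are chosen so that (10) satisfies exactly

$$
\frac{d}{dt}\int\tfrac12(a^2+\tilde v^2)=-\zeta\int\left(\tilde v_x+\tau c\,a_{xx}+b\tilde v_{xxx}\right)^2 . \tag{11}
$$

We now carry out the same two steps for the full nonlinear system.

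## 4 General Balance-Law Derivation

Let $\mathcal A_k$ consist of finite sums of terms, each a smooth function of $\lambda$ times a product of spatial derivatives of $\lambda$, with $k$ derivatives in total. We use the same notation for vectors and matrices of such expressions. Replacing $\lambda$ by $f^0(\lambda)$ as the variable gives the same space.

A formal series $\sum\epsilon^kP_k$ is *graded* if $P_k\in\mathcal A_k$. Products, Taylor expansion of smooth functions, substitution and $\epsilon\partial_i$ all preserve graded series. We write $P\simeq Q$ when $P-Q$ is, at each order, a spatial divergence of such expressions.

**Lemma 1.** *If $P\in\mathcal A_k$ with $k\ge1$, there are vectors $\mathcal I^iP\in\mathcal A_{k-1}$ such that*

$$
P\simeq\partial_i\lambda\cdot\mathcal I^iP. \tag{12}
$$

*Proof.* Every term of $P$ can be written as $b\,\partial^\alpha\partial_i\lambda_a$, where $\alpha$ is a multi-index. Integration by parts turns it into $(-1)^{|\alpha|}(\partial^\alpha b)\,\partial_i\lambda_a$. ∎

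### 4.1 The Expansion at All Orders

Define $\lambda$ by $f^0(\lambda)=U$. We seek graded series

$$
\ell=\lambda+\sum_{k\ge1}\epsilon^k\ell_k,\qquad Z=\sum_{k\ge1}\epsilon^kZ_k,\qquad F^i=f^i(\ell)+\Gamma^i(\ell)Z=\sum_{k\ge0}\epsilon^kF^i_k .
$$

Let $\mathsf D_t$ be the derivation that commutes with $\mathsf D_i=\partial_i$ and satisfies $\mathsf D_tU=-\partial_iF^i$. Equations (4) become

$$
Z=-\epsilon L(\ell)^{-1}\left[\Gamma^{\mu\mathsf T}\mathsf D_\mu\ell+B^\mu\mathsf D_\mu Z+K(\ell,\mathsf D\ell)Z\right],\qquad
f^0(\ell)+\Gamma^0(\ell)Z=U. \tag{13}
$$

At order $\epsilon^k$, the first equation gives $Z_k$ in terms of lower orders. The second gives $\ell_k$, since $A^0$ is invertible, and $F_k^i$ follows. The series therefore exist and are unique.

The derivation of (5) uses only the chain rule, so it also holds for these series. The symmetric part of the matrix on its right is $L(\lambda)^{1/2}(1+R)L(\lambda)^{1/2}$, where $R$ is symmetric, graded and of order $\epsilon$. Define $\hat Y=(1+R)^{1/2}L(\lambda)^{1/2}Z$ by the binomial series. Then $\hat Y$ is graded, $\hat Y_0=0$, and

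$$
\mathsf D_th\simeq-|\hat Y|^2/\epsilon,\qquad h=\mathcal H(U)+\sum_{k\ge2}\epsilon^kh_k . \tag{14}
$$

### 4.2 Source of Arbitrary Order

Given a graded series $X^i$ with $X^i_0=0$, define shifted densities

$$
V=U+\epsilon\,\partial_iX^i[U]. \tag{15}
$$

They have the same total baryon number, momentum and energy as $U$. Iterating (15) gives a graded inverse $U[V]$. Applying $\mathsf D_t$ shows that $V$ is conserved with flux $F^i-\epsilon\mathsf D_tX^i$. Expressed in terms of $V$, this flux is the ideal one plus a graded series $\hat G^i=\sum_{k\ge1}\epsilon^k\hat G^i_k$.

Our models are finite systems

$$
\partial_tV+\partial_if^i(\lambda)=-\partial_iG^i[\lambda],\qquad V=f^0(\lambda), \tag{16}
$$

in which $\lambda$ is recovered from $V$ exactly as in an ideal code.

**Definition.** An *order-$N$ closure* consists of a shift (15), an integer $m\ge2$, a constant $\nu>0$ and graded polynomials $G^i=\sum_{k=1}^{2m-1}\epsilon^kG_k^i$ and $Y=\sum_{k=1}^m\epsilon^kY_k$. We require that $G^i$ agree with $\hat G^i$ through order $\epsilon^N$, and that

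$$
\partial_i\lambda\cdot G^i\simeq-\Sigma,\qquad \Sigma=|Y|^2/\epsilon+\nu\epsilon^{2m-1}|\nabla^m\lambda|^2 . \tag{17}
$$

Since all sums are finite, (17) is an exact identity for every $\epsilon>0$.

**Theorem 1.** *For every $N\ge1$ and $\nu>0$, system (4) has an order-$N$ closure with $m=\max(N,2)$. For $N\le2$ one can take $V=U$. For $N\ge3$ this is in general impossible.*

*Proof.* We first choose the shift so that $\mathcal H(V)\simeq h$. The two sides agree through order $\epsilon$. For $k\ge2$, the coefficient of $\epsilon^k$ in $\mathcal H(U+\epsilon\partial_iX^i)$ is

$$
\lambda(U)\cdot\partial_iX^i_{k-1}+P_k\simeq-\partial_i\lambda(U)\cdot X^i_{k-1}+P_k ,
$$

where $P_k\in\mathcal A_k$ involves only earlier coefficients of $X$. The recursive choice $X^i_{k-1}=\mathcal I^i(P_k-h_k)$ makes this equivalent to $h_k$.

Now express every series in terms of $V$. Substitution and $\mathsf D_t$ commute with $\partial_i$, so they preserve $\simeq$. Equations (2) and (14) give

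$$
\partial_i\lambda\cdot\hat G^i\simeq\mathsf D_t\mathcal H(V)\simeq-|\hat Y|^2/\epsilon .
$$

Let $Y_k$ be the coefficients of $\hat Y$ in these variables. At each order,

$$
\partial_i\lambda\cdot\hat G^i_k\simeq-\sum_{a+b=k+1}Y_a\cdot Y_b .
$$

Set $Y=\sum_{k=1}^N\epsilon^kY_k$ and

$$
G^i=\sum_{k=1}^N\epsilon^k\hat G_k^i
-\sum_{k=N+1}^{2N-1}\epsilon^k\,\mathcal I^i\Bigg(\sum_{\substack{a+b=k+1\\ a,b\le N}}Y_a\cdot Y_b\Bigg)
-\nu\epsilon^{2m-1}(-\nabla^2)^{m-1}\partial_i\lambda . \tag{18}
$$

Contract this with $\partial_i\lambda$. Up to a divergence, the first sum gives all terms of $-|Y|^2/\epsilon$ through order $N$, because $a+b\le N+1$ forces $a,b\le N$. By Lemma 1, the second sum gives the remaining terms. The last term gives $-\nu\epsilon^{2m-1}|\nabla^m\lambda|^2$. This proves (17). Since $2m-1\ge N+1$, the added terms do not affect the first $N$ orders.

Closures with $V=U$ for $N=1,2$ are given below. Suppose one existed for some $N\ge3$ for a fluid with bulk viscosity only. Then $\int\partial_i\lambda\cdot G^i\le0$ for all fields. For a plane sound wave about a state at rest, the part of this integral quadratic in the amplitude is $(\rho+p)/T$ times $\int v_x\Pi+O(\epsilon^4)$, with $\Pi$ given by (7). This contradicts (8). ∎

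### 4.3 First-Order Source

For any matrices $M^\mu$, write $\bar M^i=M^i-A^i(A^0)^{-1}M^0$. Let $d_\mu$ be the leading part of $\mathsf D_\mu$, so that $d_i=\partial_i$ and $d_0\lambda=-(A^0)^{-1}A^i\partial_i\lambda$. The first order of (13) gives

$$
Z_1=-L^{-1}\bar\Gamma^{i\mathsf T}\partial_i\lambda,\qquad \ell_1=-(A^0)^{-1}\Gamma^0Z_1,\qquad F_1^i=\bar\Gamma^iZ_1 . \tag{19}
$$

This is the known density-frame flux, and $\partial_i\lambda\cdot F_1^i=-Z_1\cdot LZ_1$. Hence $G^i=\epsilon F_1^i+\nu\epsilon^3\nabla^2\partial_i\lambda$ is an order-one closure, with $V=U$ and $Y=\epsilon L^{1/2}Z_1$.

### 4.4 Second-Order Source

Let $\delta=\ell_1\cdot\partial/\partial\lambda$ act on the coefficient matrices, and put $M^\mu=\delta\Gamma^\mu-\frac12(\delta A^\mu)(A^0)^{-1}\Gamma^0$. The second-order part of the currents is $A^\mu\ell_2+\Gamma^\mu Z_2+M^\mu Z_1$. Its time component vanishes, which fixes $\ell_2$. Together with the second order of (13), this gives

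$$
\begin{aligned}
F_2^i&=\bar\Gamma^iZ_2+\bar M^iZ_1,\\
Z_2&=-L^{-1}\Big[B^\mu d_\mu Z_1+\Gamma^{\mu\mathsf T}d_\mu\ell_1-\Gamma^{0\mathsf T}(A^0)^{-1}\partial_iF_1^i\\
&\qquad\qquad+(\delta\Gamma^\mu)^{\mathsf T}d_\mu\lambda+\big(\delta L+K(\lambda,d\lambda)\big)Z_1\Big].
\end{aligned}\tag{20}
$$

These expressions contain no time derivatives and make no low-velocity approximation. They account for the second-order correction to the state vector, which Hatton & Hawke (2024) omitted.

By (19), $\partial_i\lambda\cdot F_2^i=-Z_1\cdot L\Omega$, where $\Omega=Z_2-L^{-1}\bar M^{i\mathsf T}\partial_i\lambda$. Write $\Omega=w^{ij}\partial_i\partial_j\lambda+w^i\partial_i\lambda$, with matrices $w^{ij}\in\mathcal A_0$ and $w^i\in\mathcal A_1$. Then

$$
G^i=\epsilon F_1^i+\epsilon^2F_2^i+\frac{\epsilon^3}{4}\left[\partial_j\big(w^{ij\mathsf T}L\Omega\big)-w^{i\mathsf T}L\Omega\right]+\nu\epsilon^3\nabla^2\partial_i\lambda \tag{21}
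$$

satisfies (17) with $m=2$ and $Y=L^{1/2}(\epsilon Z_1+\frac12\epsilon^2\Omega)$. It is an order-two closure with $V=U$.

### 4.5 Filtered Source

High derivatives restrict the explicit timestep once the grid resolves the length $\epsilon$. In the spirit of Rosenau (1989), we can replace them by bounded operators.

Let $\varphi$ be smooth, real, even and compactly supported, with Fourier transform $\chi(\xi)=1+O(|\xi|^N)$. Let $J$ be convolution with $\epsilon^{-3}\varphi(x/\epsilon)$. The *filtered model* is

$$
\partial_tV+\partial_if^i(\lambda)=-\partial_i\,JG^i[J\lambda], \tag{22}
$$

defined while $\lambda$ and $J\lambda$ take values in $\Lambda$. The *local model* (16) corresponds to $J=\chi=1$.

## 5 Results

### 5.1 Entropy and Stability

**Theorem 2.** *For any order-$N$ closure and any $\epsilon>0$, the following hold.*

*(i) Smooth solutions of either model satisfy*

$$
\frac{d}{dt}\int\mathcal H(V)=-\int\Sigma[J\lambda]\le0 . \tag{23}
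$$

*The local model also has a local entropy flux $\Phi^i$ with $\partial_t\mathcal H(V)+\partial_i\Phi^i=-\Sigma$.*

*(ii) No Fourier mode about a uniform state in $\Lambda$ grows. In the local model, every mode with $k\ne0$ decays.*

*(iii) For each uniform state there is a constant $C_*$, independent of $\epsilon$, such that three-stage, third-order explicit Runge–Kutta is linearly stable on the modes $|k|\le k_{\max}$ when $C_*k_{\max}\Delta t\le1$. This holds for every $\epsilon$ in the filtered model, and for $\epsilon k_{\max}\le1$ in the local model.*

*Proof.* (i) Write (17) as $\partial_i\lambda\cdot G^i=-\Sigma+\partial_i\psi^i$. Contracting (16) with $\lambda$ gives the local law, with $\Phi^i=\mathcal H^i+\lambda\cdot G^i-\psi^i$. The filter is self-adjoint and commutes with derivatives. Thus (22) gives $\frac{d}{dt}\int\mathcal H=\int\partial_i(J\lambda)\cdot G^i[J\lambda]$, and (23) follows.

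(ii) Let $\mathcal L$ and $y$ be the linearizations of $-\partial_iG^i$ and $Y$ at the uniform state. Integrate (17) for a compactly supported perturbation on $\mathbb R^3$, and take the part quadratic in its amplitude. Since the perturbation is arbitrary,

$$
\mathcal L+\mathcal L^*=-\frac2\epsilon\,y^*y-2\nu\epsilon^{2m-1}(-\nabla^2)^m . \tag{24}
$$

The amplitude $e$ of a Fourier mode satisfies $de/dt=Se$, where

$$
S=(A^0)^{-1}\left[-ik_jA^j+\chi(\epsilon k)^2\mathcal L(k)\right].
$$

By (24) and the symmetry of $A^j$,

$$
\frac{d}{dt}\,e^\dagger A^0e\le-2\nu\chi^2\epsilon^{2m-1}|k|^{2m}|e|^2 .
$$

(iii) The grading gives $|\mathcal L(k)|\le C|k|\sum_{j=1}^{2m-1}(\epsilon|k|)^j$. Since $\chi$ decays faster than any power in the filtered model, $\|S\|\le C_*|k|$ in both stated cases, in the norm defined by $A^0$. Tadmor (2002) proved that $\|1+Q+Q^2/2+Q^3/6\|\le1$ whenever $Q+Q^*\le0$ and $\|Q\|\le1$. Apply this to $Q=S\Delta t$. ∎

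With $k_{\max}\sim1/\Delta x$, the local model permits $\Delta t\propto\Delta x$ whenever $\epsilon\lesssim\Delta x$, which is where MIS is stiff. The filtered model permits it at every resolution.

### 5.2 Scaling and Convergence

Given a solution $V$ of either model, its *reconstruction* $(U^N,\ell^N,z^N)$ is obtained by expressing the series $U$, $\ell$ and $Z$ in terms of $V$ and truncating after $\epsilon^N$. It requires only spatial derivatives and is needed only for output. We write $\|\cdot\|_s$ for the norm of $H^s(\mathbb T^3)$.

**Theorem 3.** *Fix an order-$N$ closure, either model, an integer $s\ge0$ and a time $t_*>0$.*

*(a) Suppose the Euler equations have a smooth solution on $[0,t_*]$ with values in $\Lambda$. For all sufficiently small $\epsilon$, the model has a unique smooth solution on $[0,t_*]$ with the same data. Its reconstruction satisfies (4) with residuals $O(\epsilon^{N+1})$ in $H^s$.*

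*(b) There is an integer $r$ such that, for every compact $\mathcal K\subset\Lambda$ and $M>0$, there are $\epsilon_0,C>0$ with the following property. Let $\epsilon\le\epsilon_0$, and let $(\ell,z)$ be a smooth solution of (4) on $[0,t_*]$ with $\ell\in\mathcal K$ and spacetime $C^r$ norm at most $M$. Take $V(0)$ from (15), truncated after $\epsilon^N$. Then the model has a unique smooth solution on $[0,t_*]$, and*

$$
\sup_{0\le t\le t_*}\big\|(U,\ell,z)-(U^N,\ell^N,z^N)\big\|_s\le C\epsilon^{N+1}. \tag{25}
$$

The derivative bound in (b) excludes shocks and initial relaxation layers. It places no smallness condition on amplitudes or velocities.

*Proof.* Here $O(\epsilon^n)$ means a bound on a function and finitely many of its spacetime derivatives. Each step uses finitely many derivatives, which determines $r$. By Taylor's theorem, an identity between our series, truncated after $\epsilon^n$ and evaluated on a field with bounded derivatives, holds up to $O(\epsilon^{n+1})$.

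We begin with (b). We claim that, for each $n\le N$, the fields $\ell$ and $z$ equal their series in $U$, truncated after $\epsilon^n$, up to $O(\epsilon^{n+1})$. For $n=0$, equation (4b) gives $z=O(\epsilon)$, and hence $\ell=\lambda(U)+O(\epsilon)$.

Suppose the claim holds for $n$. Then (4a) gives

$$
\partial_tU=-\sum_{k\le n}\epsilon^k\partial_iF^i_k[U]+O(\epsilon^{n+1}).
$$

So $\partial_t$ agrees with the truncated $\mathsf D_t$, up to $O(\epsilon^{n+1})$, on any fixed element of $\mathcal A_j$. Insert this and the claim into the bracket in (4b). The prefactor $\epsilon$ and (13) give the claim for $z$ at order $n+1$. Inverting $f^0(\ell)=U-\Gamma^0(\ell)z$ gives it for $\ell$.

Now apply the truncated shift to $U(t)$ at every time, obtaining $V^a=f^0(\lambda^a)$. Since $G^i$ agrees with $\hat G^i$ through order $N$, $V^a$ solves (16) with residual $O(\epsilon^{N+1})$. Its reconstruction is $(U,\ell,z)+O(\epsilon^{N+1})$. It solves (22) to the same accuracy, because $G^i=O(\epsilon)$ and $J-1=O(\epsilon^N)$ on smooth fields.

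Proposition A, with index $\max(s+N+2,4m+4)$, gives existence and $\lambda-\lambda^a=O(\epsilon^{N+1})$ in $C^{s+N}(\mathbb T^3)$. The reconstruction depends smoothly on at most $N$ derivatives, so (25) follows.

For (a), the Euler solution solves the model with residual $O(\epsilon)$. Proposition A gives existence and uniform bounds on any prescribed number of spatial derivatives. The equation then bounds the time derivatives. On this solution, $\partial_t$ agrees with the truncated $\mathsf D_t$ up to $O(\epsilon^{N+1})$. The series solve (4) identically, so their truncations have the stated residuals. ∎

### 5.3 Model Comparison

The table compares these results with what is established in the cited papers on the two earlier formulations.

| | Density frame | DEIFY | This work |
|---|---|---|---|
| Order of the source | First | First, and part of second | Any $N$ |
| Exact nonlinear entropy law | Yes | Not shown | Yes |
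| Nonlinear error bound against MIS | Not given | Not given | $O(\epsilon^{N+1})$ |
| Explicit timestep as $\Delta x\to0$ | $\propto\Delta x^2$ | $\propto\Delta x^2$ or smaller | $\propto\Delta x$ (filtered) |

## 6 Conclusions

The CE reduction of MIS hydrodynamics can be carried to any order while retaining conservation, the second law and well-posedness. A shift of the densities absorbs the gradient corrections to the entropy. Terms beyond the order of accuracy then make its production an exact sum of squares. At second order no shift is needed, and equations (19)–(21) give a complete model that includes the relaxation times and has error $O(\epsilon^3)$.

The results have several limits. The constants depend on $N$, and we do not claim that the infinite series converges. Theorem 3(b) assumes a smooth MIS solution, whose existence we do not address. Like DEIFY and the density frame, the models select a time slicing and are not exactly covariant or causal. The timestep result is linear, and we have run no simulations, so the cost per step remains to be measured.

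Application to mergers will also require a treatment of curved spacetime. There, terms built only from metric derivatives fall outside Lemma 1.

## Appendix A: Stability Analysis

**Proposition A.** *Fix a closure, either model, an integer $s\ge4m+4$, a compact $\mathcal K\subset\Lambda$ and $M,t_*>0$. There are $\epsilon_0,\delta_0,C>0$ such that the following holds for $0<\epsilon\le\epsilon_0$. Let $\lambda^a$ be smooth on $[0,t_*]\times\mathbb T^3$, with values in $\mathcal K$ and $\|\lambda^a(t)\|_{C^{s+3m}}\le M$. Let $\mathcal R$ be its residual in the model equation, solved for $\partial_t\lambda$. If smooth data $\lambda(0)$ satisfy*

$$
\delta:=\|\lambda(0)-\lambda^a(0)\|_s+\sup_t\|\mathcal R\|_s\le\delta_0,
$$

*then there is a unique smooth solution on $[0,t_*]$, and $\sup_t\|\lambda-\lambda^a\|_s\le C\delta$.*

*Proof.* Put $e=\lambda-\lambda^a$, and assume provisionally that $\|e\|_s\le\delta_1\le1$. For small $\delta_1$ and $\epsilon$, the segments joining $\lambda^a$ to $\lambda$, and $J\lambda^a$ to $J\lambda$, lie in a fixed compact subset of $\Lambda$. Sobolev embedding bounds $e$ and $\lambda$ in $C^{s-2}$, and the equation then bounds $\partial_t\lambda$. All constants below are independent of $\epsilon\le1$.

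Write $\langle\cdot,\cdot\rangle$ for the $L^2$ product, and define

$$
[e]_s=\|e\|_s+\epsilon^m\|\nabla^me\|_s .
$$

Fourier transformation gives $\epsilon^j\|e\|_{s+j}\le C[e]_s$ for $0\le j\le m$.

**Step 1: lower-order terms.** Suppose $|\alpha|\le s$, $1\le k\le2m$, $|\beta|\le s+k-1$, and $b$ is bounded in $C^m$. Then

$$
\epsilon^{k-1}\left|\langle\partial^\alpha e,b\,\partial^\beta e\rangle\right|\le C[e]_s^2 . \tag{A1}
$$

If $|\beta|\le s+m$, this follows from the Cauchy–Schwarz inequality. Otherwise, integrate by parts $j=|\beta|-s-m\le m-1$ times. Since $j+m\le k-1$, the result is at most $C\epsilon^j\|e\|_{s+j}\,\epsilon^m\|e\|_{s+m}$. The same proof applies to any function, and with $s=0$.

**Step 2: the principal part.** Evaluate the coefficients of $\mathcal L$ and $y$ at $\lambda(t,x)$, keeping them to the left of all derivatives. Expand

$$
\mathcal L+\mathcal L^*+\frac2\epsilon y^*y+2\nu\epsilon^{2m-1}(-\nabla^2)^m
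$$

by the Leibniz rule. The terms in which no derivative falls on a coefficient cancel pointwise by (24). Every other term has the form $\epsilon^{k-1}b\,\partial^\beta$, with $k\le2m$, $|\beta|\le k-1$ and $b\in\mathcal A_{k-|\beta|}$. Each $b$ is bounded in $C^m$, since $3m\le s-2$. Step 1 with $s=0$ gives, for every smooth $w$,

$$
\langle w,\mathcal Lw\rangle\le-\nu\epsilon^{2m-1}\|\nabla^mw\|_0^2+C[w]_0^2 . \tag{A2}
$$

**Step 3: differences.** Let $Q\in\mathcal A_n$ with $1\le n\le s+2m$. Let $\sum_{|\gamma|=n}c_\gamma(\lambda)\partial^\gamma\lambda$ be its part with a single differentiated factor. Then

$$
Q[\lambda]-Q[\lambda^a]=\sum_{|\gamma|=n}c_\gamma(\lambda)\partial^\gamma e+\sum_{|\beta|\le n-1}b_\beta\,\partial^\beta e, \tag{A3}
$$

with each $b_\beta$ bounded in $C^m$.

To see this, substitute $\lambda=\lambda^a+e$ in every differentiated factor. Terms with no differentiated $e$ combine with $-Q[\lambda^a]$ to give a multiple of $e$, by the mean value formula. In every other term, take $\partial^\beta e$ to be the most differentiated factor of $e$. The remaining factors of $e$ carry at most $n/2$ derivatives each. They are bounded in $C^m$ because $n/2+m\le s/2+2m\le s-2$. The factors of $\lambda^a$ are bounded in $C^m$ by hypothesis.

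**Step 4: the local model.** The equation has the form $\partial_t\lambda=\sum_{k=1}^{2m}\epsilon^{k-1}Q_k$ with $Q_k\in\mathcal A_k$. The single-factor parts sum to $(A^0)^{-1}(-A^i\partial_i+\mathcal L)\lambda$. Applying (A3) to $\partial^\alpha Q_k$, for $|\alpha|\le s$, gives

$$
A^0\partial_t\partial^\alpha e+A^i\partial_i\partial^\alpha e
=\mathcal L\,\partial^\alpha e+\sum_{k=1}^{2m}\sum_{|\beta|\le s+k-1}\epsilon^{k-1}b_{\alpha k\beta}\,\partial^\beta e-A^0\partial^\alpha\mathcal R .
$$

The energy $E=\sum_{|\alpha|\le s}\langle\partial^\alpha e,A^0(\lambda)\partial^\alpha e\rangle$ is equivalent to $\|e\|_s^2$. The symmetry of $A^\mu$, together with (A1) and (A2), yields

$$
\frac{dE}{dt}\le-(2\nu-C\epsilon)\,\epsilon^{2m-1}\|\nabla^me\|_s^2+CE+C\|\mathcal R\|_s^2 .
$$

For small $\epsilon$, therefore,

$$
\frac{dE}{dt}\le CE+C\|\mathcal R\|_s^2 . \tag{A4}
$$

**Step 5: the filtered model.** The ideal terms are treated as in Step 4. Put $\mathcal N=-\partial_iG^i$ and $g=J(\mathcal N[J\lambda]-\mathcal N[J\lambda^a])$. The source contributes to $\partial_te$ the terms

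$$
A^0(\lambda)^{-1}g+\left[A^0(\lambda)^{-1}-A^0(\lambda^a)^{-1}\right]J\mathcal N[J\lambda^a].
$$

The second has $H^s$ norm at most $C\|e\|_s$. The rapid decay of $\chi$ gives $\epsilon^j\|Je\|_{s+j}\le C_j\|e\|_s$ for all $j\ge0$. Hence (A3) implies

$$
\|g\|_{s-1}\le C\sum_{k=2}^{2m}\epsilon^{k-1}\|Je\|_{s+k-1}\le C\|e\|_s .
$$

We use the standard commutator estimate $\|\partial^\alpha(ag)-a\,\partial^\alpha g\|_0\le C\|a\|_s\|g\|_{s-1}$, valid for $|\alpha|\le s$ and $s\ge3$ (Majda 1984). Up to terms bounded by $CE$, the source therefore contributes to $dE/dt$ the amount

$$
2\sum_{|\alpha|\le s}\big\langle\partial^\alpha Je,\ \partial^\alpha(\mathcal N[J\lambda]-\mathcal N[J\lambda^a])\big\rangle .
$$

Steps 1–3, applied to $J\lambda$ and $J\lambda^a$, bound this from above by $C[Je]_s^2\le CE$. So (A4) holds again.

**Step 6: existence.** Fix $\epsilon$. For the local model, the part of (24) of degree $2m$ shows that every eigenvalue of the principal symbol of $(A^0)^{-1}\mathcal L$ has real part at most $-c_\epsilon|k|^{2m}$, with $c_\epsilon>0$. The system is thus quasilinear and parabolic in Petrovskii's sense. Such a system has a unique smooth local solution for smooth data, which continues while it stays in a compact set of states and is bounded in $C^{2m+1}$ (Eidel'man 1969).

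The filtered model is symmetric hyperbolic, with a source that is locally Lipschitz from $H^s$ into every Sobolev space. The standard iteration gives a unique smooth local solution, which continues while the states stay in a compact set and the $H^s$ norm is bounded (Kato 1975; Majda 1984).

In both cases, (A4) and Grönwall's inequality give $\|e\|_s\le C\delta$ for as long as $\|e\|_s\le\delta_1$. Choose $\delta_0$ with $C\delta_0\le\delta_1/2$. The provisional bound can then never be reached, so the solution extends to $t_*$. ∎

## References

Alford M. G., Bovard L., Hanauske M., Rezzolla L., Schwenzer K., 2018, Phys. Rev. Lett., 120, 041101

Armas J., Jain A., 2021, SciPost Phys., 11, 054

Baidoo F. A., Aluru N. R., Hughes T. J. R., Abdelmalik M. R. A., 2026, arXiv:2611.08395

Başar G., Bhambure J., Singh R., Teaney D., 2024, Phys. Rev. C, 110, 044903

Bhattacharyya S., 2014, J. High Energy Phys., 08, 165

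Bobylev A. V., 1982, Sov. Phys. Dokl., 27, 29

Bobylev A. V., 2006, J. Stat. Phys., 124, 371

Chen G.-Q., Levermore C. D., Liu T.-P., 1994, Commun. Pure Appl. Math., 47, 787

Chen H., Wang T., Zhang J., Zhao H., 2026, arXiv:2610.39552

Colangeli M., Karlin I. V., Kröger M., 2007, Phys. Rev. E, 75, 051204

Dubrovin B., Zhang Y., 2001, arXiv:math/0108160

Eidel'man S. D., 1969, Parabolic Systems. North-Holland, Amsterdam

Gavassino L., 2025, arXiv:2505.18815

Hatton M. J., Hawke I., 2024, arXiv:2405.09495

Hiscock W. A., Lindblom L., 1983, Ann. Phys., 151, 466

Israel W., Stewart J. M., 1979, Ann. Phys., 118, 341

Karlin I. V., Gorban A. N., 2002, arXiv:cond-mat/0209560

Kato T., 1975, Arch. Ration. Mech. Anal., 58, 181

Levermore C. D., Gas Dynamics Beyond Navier–Stokes, lecture, Fields Institute, Toronto

Majda A., 1984, Compressible Fluid Flow and Systems of Conservation Laws in Several Space Variables. Springer, New York

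Novak I., Sonner J., Withers B., 2020, J. High Energy Phys., 07, 165

Paquet J.-F., Singh M., Teaney D., 2026, arXiv:2610.40909

Rosenau P., 1989, Phys. Rev. A, 40, 7193

Ruggeri T., Strumia A., 1981, Ann. Inst. Henri Poincaré A, 34, 65

Saint-Raymond L., 2014, Bull. Am. Math. Soc., 51, 247

Tadmor E., 2002, in Estep D., Tavener S., eds, Collected Lectures on the Preservation of Stability under Discretization. SIAM, Philadelphia, p. 25

Yang Z., Yong W.-A., 2015, J. Differ. Equ., 258, 2745

Zhong X., MacCormack R. W., Chapman D. R., 1993, AIAA J., 31, 1036
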